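\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Transcendence and undecidability for self-maps of $\mathbb{CP}^1$]{Transcendence and undecidability in the intersection theory of self-maps of $\mathbb{CP}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tb}{T_{\mathrm{bif}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Example}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Pro}[Def]{Proposition}
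\newtheorem*{Cor*}{Corollary}
\newtheorem*{Theo*}{Theorem}

\begin{document}

\begin{abstract}
The volume of a subvariety of the moduli space $M_d$ of degree $d$ self-maps of $\mathbb{CP}^1$ is the total mass of its bifurcation measure. It is a limit of normalized intersection numbers of iterates. We show that generating series of solutions of Diophantine equations occur in these volumes. This gives algebraic surfaces of transcendental volume in $M_d$ for every $d\geq 3$. It also shows that, for large $d$, no algorithm decides whether two subvarieties have the same volume. For quadratic maps with marked points we obtain a closed formula and explicit examples over $\Q$. Among them are two maps over $\Q(t)$ with transcendental Arakelov--Zhang pairing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Iteration on the moduli space of self-maps}
Let $\Rat_d$ be the space of degree $d$ self-maps of $\PP^1$ and let $M_d$ be its quotient by conjugation (\cite{Sil}). In \cite{Sch}, Schmitt uses stable maps to construct compactifications $M(d,n)$ of $M_d$ and of its versions with $n$ markings. He gives an algorithm for their top-intersection numbers of divisors, and he computes the pullbacks of divisor classes under the iteration maps $\mathfrak{sc}_m$.

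The counting problems of dynamics require more. Suppose we want the number of maps in a given family whose marked points, or critical points, have prescribed $m$-th iterates. The map $\mathfrak{sc}_m$ is undefined on parts of the boundary (\cite{DeM05}, \cite{KN}), so this count is an intersection number on a blow-up depending on $m$. The basic question is how it behaves as $m$ grows.

Its leading coefficient has an analytic description. Let $L:M_d\to\mathbb{R}$ be the Lyapunov exponent of the measure of maximal entropy and let $\Tb=dd^cL$ be the bifurcation current (\cite{DeM03}). For an irreducible subvariety $X\subset M_d$ of dimension $r$, we call
\[\vol(X)=\int_X \Tb^{\,r}\]
the \emph{volume} of $X$. It is the mass of the bifurcation measure of \cite{BB}. The number of ways to choose a map in $X$ and $r$ of its critical points with prescribed general $m$-th iterates is $(\vol(X)+o(1))\,d^{rm}$.

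\subsection{The question of rationality}
The volume of a curve is the sum of the canonical heights of the critical points over its function field (\cite{DeM16}). For elliptic curves over function fields, canonical heights are rational. DeMarco and Ghioca (\cite{DG}) studied the same question for self-maps of $\PP^1$ and found irrational local heights at points defined over a completion. Favre asked whether the growth rate of $L$ in a degenerating family is always rational (\cite[Problem 1]{Fav}). Li and Luo (\cite{LL}) recently constructed a holomorphic family over a punctured disc for which this rate is transcendental. They expect their family not to be algebraic, and ask whether an algebraic example exists.

In higher dimension, Gauthier, Okuyama and Vigny (\cite{GOV}) showed that $\vol(M_d)$ governs the number of hyperbolic components. Using the count of Kiwi and Rees (\cite{KR}), they expressed $\vol(M_2)$ through the series $\sum_q\varphi(q)/(2^q-1)^2$, where $\varphi$ is Euler's function. As far as we know, no algebraic subvariety of any $M_d$ has been shown to have irrational volume. For a transcendence result on a different invariant, the dynamical degree of a surface map, see \cite{BDJ}.

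\subsection{Volumes and integer points}
We show that from dimension two on, volumes need not be algebraic, and that in general they are at least as hard to compare as Diophantine equations are to solve. For $Q\in\Q[y_1,\ldots,y_r]$ put
\[\Sigma_d(Q)=\sum_{k\in\N^r,\ Q(k)=0}d^{-(k_1+\cdots+k_r)}.\]
We call $Q$ \emph{separated} if each of its zeros in $\Z^r$ has pairwise distinct, nonnegative coordinates. Every Diophantine equation can be brought into this form by adding one variable (see the proof of Corollary \ref{Cor:undec}).

\begin{Theo*}[see Theorem \ref{Theo:main}]
Fix $d\geq3$, $1\leq r\leq 2d-4$ and $e\geq 0$. There are a real number $V$ and a rational number $\kappa>0$ such that every separated $Q\in\Q[y_1,\ldots,y_r]$ of degree at most $e$ determines an irreducible $r$-dimensional subvariety $X_Q\subset M_d$ with
\[\vol(X_Q)=V-\kappa\,\Sigma_d(Q).\]
\end{Theo*}

When $Q$ defines a suitable parabola, the sum is a value of a theta function.

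\begin{Cor*}[see Corollary \ref{Cor:transc}]
For every $d\geq3$, the space $M_d$ contains irreducible subvarieties of transcendental volume in each dimension $2,\ldots,2d-4$.
\end{Cor*}

Note that $d=3$ is the first degree in which there are surfaces other than $M_d$ itself. Taking for $Q$ a universal Diophantine equation, we find that no algorithm like that of \cite{Sch} can exist for volumes of subvarieties.

\begin{Cor*}[see Corollary \ref{Cor:undec}]
Let $S\subset\N$ be recursively enumerable. For all large $d$ there are subvarieties $X_a\subset M_d$, whose defining data depend polynomially on $a\in\N$, and a number $V$, such that $\vol(X_a)<V$ for $a\in S$ and $\vol(X_a)=V$ for $a\notin S$. In particular, equality of volumes is undecidable.
\end{Cor*}

\subsection{Marked points}
If we follow marked points instead of critical points, degree two suffices and everything becomes explicit. Let $T_i$ be the bifurcation current of the $i$-th marking. It corresponds to the limit of the classes $d^{-m}\mathfrak{sc}_m^*\mathcal{H}_{i,2}$ of \cite{Sch}.

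\begin{Theo*}[see Theorem \ref{Theo:marked}]
Let $Q\in\Q[x_1,\ldots,x_r]$ be nonconstant. Over $X=\{x\in\C^r:Q(x)\neq0\}$ consider the maps
\[z\mapsto z-1+\frac{Q(x)^2}{z}\]
with marked points $x_1,\ldots,x_r$. Then
\[\int_X T_1\wedge\cdots\wedge T_r=\deg Q-2^{-r}\,\Sigma_2(Q).\]
\end{Theo*}

For $Q=x_2-x_1^2$ this is the transcendental number $2-\frac14\sum_{n\geq0}2^{-n^2-n}$. In general it is undecidable whether the integral is rational (Corollary \ref{Cor:rational}). The same computation gives a transcendental invariant of algebraic families with a single parameter: the Arakelov--Zhang pairing of two explicit quadratic maps over $\Q(t)$ (Corollary \ref{Cor:AZ}).

\subsection{The method and its limits}
We let a map degenerate to the translation $z\mapsto z-1$, with numerator and denominator acquiring a common zero at $z=0$. The orbit of a point runs into this zero exactly if the point is a nonnegative integer. So the base points of the iterates form a copy of $\N^r$ in the boundary, and a subvariety loses a definite amount of volume at each base point it passes through.

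Two further steps are needed for $M_d$. We construct a degeneration in which $2d-4$ critical orbits move independently, like marked points. We then choose linear systems for which the contributions of all other degenerations, which we cannot compute, do not depend on $Q$.

The multiplicities of the base points come from DeMarco's formula for the iterates of a degenerate map (\cite{DeM05}). Our degeneration is described by rescalings in the sense of Kiwi (\cite{Kiw}). Counting intersections at the punctures of a curve is an elementary form of the Mahler formula of \cite{PiST} and \cite{CT}.

We do not settle the question of Li and Luo, because for $r=1$ our sums are finite. We also say nothing about the arithmetic nature of $\vol(M_d)$. The constant $V$ is not computed. The subvarieties $X_Q\subset M_d$ are defined over a finitely generated field; only the examples with marked points are shown to exist over $\Q$.

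\subsection{Plan of the paper}
Section \ref{Sect:Int} expresses masses of currents as limits of counts. Section \ref{Sect:Marked} treats marked points, and shows the mechanism in its simplest form. The degeneration is constructed in Section \ref{Sect:Degeneration} and the main theorem is proved in Section \ref{Sect:Volumes}. Appendix \ref{App:notations} lists notations, and Appendix \ref{App:generalities} proves three general facts used in the text.

\section*{Conventions}
We work over $\C$. We put $\N=\{0,1,2,\ldots\}$ and $|k|=k_1+\cdots+k_r$ for $k\in\N^r$. The operator $dd^c$ is normalized by $dd^c\log|z|=\delta_0$, and $\omega$ is the Fubini--Study form of mass one on $\PP^1$.

Smooth curves $C$ may be disconnected or empty, and $\overline C$ is the smooth completion. For $p\in\overline C$ and a rational function $z$, we write $v_p(z)$ for the order of $z$ at $p$ and $\bar z\in\PP^1$ for its value there. The symbol $O(t)$ then stands for a function of order at least $v_p(t)$. For a finite-dimensional space $W$ of functions, $v_p(W)$ is the minimal order of an element of $W$.

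We often use that a point whose coordinates are algebraically independent over a field $K\subset\C$ lies in every dense open set defined over $K$.

\section{Intersection numbers of iterates}\label{Sect:Int}

\subsection{Pointed families}
A \emph{pointed family} of degree $d\geq2$ over a smooth variety $X$ is a morphism $(f,a):X\to\Rat_d\times\PP^1$. Its iterates give morphisms
\[a^{(m)}:X\to\PP^1,\qquad x\mapsto f_x^{\circ m}(a(x)).\]
The forms $d^{-m}(a^{(m)})^*\omega$ converge, with locally uniform convergence of potentials, to a closed positive current $T_a$ (see \cite{DeM03}, \cite{DeM16}). Conjugating $(f,a)$ by a family of M\"obius maps changes the $m$-th potential locally by at most a constant times $d^{-m}$, so it does not change $T_a$. Since the potentials are continuous, products of such currents are defined and have no mass on proper subvarieties (\cite{BT}).

Let $X$ have pure dimension $r$. Consider pointed families $(f_i,a_i)$ of degree $d$, with currents $T_i$, for $i=1,\ldots,r$. Let $I_m$ be the number of points in a general fibre of
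\[(a_1^{(m)},\ldots,a_r^{(m)}):X\to(\PP^1)^r.\]
If all $f_i$ agree, then in the notation of \cite{Sch} this is the intersection number of the classes $\mathfrak{sc}_m^*\mathcal{H}_{i,2}$ on any compactification of $X$ to which $\mathfrak{sc}_m$ extends. The following fact is known in greater generality (\cite{GV}, \cite{YZ}). We include a proof in Appendix \ref{App:generalities}.

\begin{Pro}\label{Pro:limit}
We have $\int_XT_1\wedge\cdots\wedge T_r=\lim_{m\to\infty}d^{-rm}I_m$.
\end{Pro}

\subsection{Critical points}
Suppose that all maps in a family $f$ over $X$ have simple critical points. Locally these are $2d-2$ holomorphic markings $c$, and by \cite{DeM03} we have $\Tb=\sum_cT_c$. Let $Z\to X$ be the finite \'etale cover parametrizing ordered $r$-tuples $(c_1,\ldots,c_r)$ of critical points. Expanding the $r$-th power of $\Tb$ and applying Proposition \ref{Pro:limit} to $Z$, we obtain
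\begin{equation}\label{eqn:crit}
\int_X\Tb^{\,r}=\lim_{m\to\infty}d^{-rm}\,\#\{(x,c)\in Z: f_x^{\circ m}(c_i)=w_i\text{ for all }i\},
\end{equation}
where for each $m$ the point $w\in\C^r$ is general. If $X$ maps birationally onto a subvariety of $M_d$, this number is the volume of that subvariety.

\subsection{Iterates of degenerate maps}
Let $M$ be a linear automorphism of $\C^2$, let $H$ be a binary form of degree $d-1$ and put $F=H\cdot M$. Homogeneity and induction give
\begin{equation}\label{eqn:iterate}
F^{\circ n}=\prod_{l=0}^{n-1}(H\circ M^l)^{d^{n-1-l}}\cdot M^n.
\end{equation}
This is the case of DeMarco's formula (\cite{DeM05}) that we need.

\section{Quadratic maps with marked points}\label{Sect:Marked}

\subsection{A closed formula}
We allow each marking its own map. For $i=1,\ldots,r$ let $\alpha_i(z)=s_iz+s_i'$ be an invertible affine map over $\Q$ for which $0$ is not periodic, and put
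\[f_{i,t}(z)=\alpha_i(z)+t^2/z.\]

\begin{Theo}\label{Theo:marked}
Let $Q\in\Q[x_1,\ldots,x_r]$ have degree $e\geq1$. On $X=\{Q\neq0\}\subset\C^r$ let $T_i$ be the current of the pointed family $(f_{i,Q(x)},x_i)$. Then
\[\int_XT_1\wedge\cdots\wedge T_r=e-2^{-r}\sum_k2^{-|k|},\]
where $k$ runs through the elements of $\N^r$ with $Q(\alpha_1^{-k_1}(0),\ldots,\alpha_r^{-k_r}(0))=0$.
\end{Theo}

\begin{proof}
Choose $w_1,w_1',\ldots,w_r,w_r'$ algebraically independent over $\Q$. Let $C\subset\C^*\times\C^r$ be defined, in coordinates $(t,x)$, by
\[f_{i,t}^{\circ m}(x_i)=w_i+w_i't\qquad(i=1,\ldots,r).\]
We conjugate the $i$-th family by $z\mapsto z-w_i'Q(x)$ and use Proposition \ref{Pro:limit}. Then $I_m$ is the number of zeros of $Q-t$ on $C$. By generic smoothness, $C$ is a smooth curve and these zeros are simple.

Lift $f_{i,t}$ to the homogeneous map
\[(Z_0,Z_1)\mapsto(s_iZ_0^2+s_i'Z_0Z_1+t^2Z_1^2,\ Z_0Z_1)\]
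and let $(N_i,D_i)$ be the $m$-th iterate of $(x_i,1)$. The $i$-th equation of $C$ is $E_i=N_i-(w_i+w_i't)D_i$. It has degree $2^m$ in $x_i$ and constant leading coefficient. Hence $t:C\to\C^*$ is finite of degree $2^{rm}$, and
\[I_m=-\sum_pv_p(Q-t),\]
where $p$ runs through the points of $\overline C$ over $t=\infty$ and $t=0$.

\emph{Points over $\infty$.} In the coordinate $\xi=z/t$, the map $f_{i,t}$ becomes $s_i\xi+s_i'/t+1/\xi$, which still has degree two at $t=\infty$. So the value at $p$ of $\xi_i=x_i/t$ is an $m$-th preimage of $w_i'$ under $s_i\xi+1/\xi$. In particular $\bar\xi_1,\ldots,\bar\xi_r$ are finite and algebraically independent over $\Q$. The value of $t^{-e}(Q-t)$ at $p$ is a nonzero rational polynomial in these numbers. Thus $v_p(Q-t)=e\,v_p(t)$, and the points over $\infty$ contribute $e\,2^{rm}$ to $I_m$.

\emph{Points over $0$.} By (\ref{eqn:iterate}),
\begin{equation}\label{eqn:E0}
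E_i|_{t=0}=\big(\alpha_i^m(x_i)-w_i\big)\prod_{k=0}^{m-1}\alpha_i^k(x_i)^{2^{m-1-k}}.
\end{equation}
So there are two possibilities for each $\bar x_i$.

Suppose $\bar x_i=\alpha_i^{-k}(0)$ with $0\le k<m$. We claim that $x_i=\bar x_i+O(t^2)$. The first $k$ points of the orbit have nonzero values at $p$, so $f_{i,t}^{\circ k}(x_i)=\alpha_i^k(x_i)+O(t^2)$. If the claim failed, this function would have order strictly between $0$ and $v_p(t^2)$. The following iterates would then have the values $\alpha_i(0),\alpha_i^2(0),\ldots$ at $p$. These are rational, whereas the $m$-th iterate has the value $w_i$. This proves the claim.

Suppose instead $\bar x_i=\alpha_i^{-m}(w_i)$, and let $J$ be the set of such indices. Then no point of the orbit vanishes at $p$. Hence $\alpha_i^m(x_i)=w_i+w_i't+O(t^2)$, that is $x_i=\bar x_i+s_i^{-m}w_i't+O(t^2)$.

Taking both cases together,
\[Q(x)-t=Q(\bar x)+\Big(\sum_{i\in J}s_i^{-m}w_i'\,\partial_iQ(\bar x)-1\Big)t+O(t^2).\]
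The coefficient of $t$ is nonzero, since the $w_i'$ are algebraically independent over $\Q(\bar x)$. So $v_p(Q-t)$ equals $v_p(t)$ if $Q(\bar x)=0$, and is zero otherwise.

By Lemma \ref{Lem:branches}, the sum of the $v_p(t)$ over all $p$ with given $\bar x$ is the product of the multiplicities of the $\bar x_i$ in (\ref{eqn:E0}). For $\bar x_i=\alpha_i^{-k_i}(0)$ with all $k_i<m$, this product is $2^{rm-r-|k|}$. The points with $J\neq\emptyset$ have total multiplicity $2^{rm}-(2^m-1)^r=o(2^{rm})$. We divide by $2^{rm}$ and let $m\to\infty$.
\end{proof}

\subsection{Examples}
For $\alpha_i(z)=z-1$ we obtain the formula of the introduction. We will use the following consequence of Nesterenko's theorem (\cite{Nes}), proved in \cite{Ber} and \cite{DNNS}: for algebraic $q$ with $0<|q|<1$, the numbers
\begin{equation}\label{eqn:theta}
\theta(q)=\sum_{n\in\Z}q^{n^2}\qquad\text{and}\qquad\sum_{n\geq0}q^{n^2+n}
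\end{equation}
are transcendental.

\begin{Exa}
The maps $z-1+(x_2-x_1^2)^2/z$ with markings $x_1,x_2$ form a rational surface in $M(2,2)$ defined over $\Q$. On it,
\[\int T_1\wedge T_2=2-\frac14\sum_{n\geq0}2^{-n^2-n}\]
is transcendental.
\end{Exa}

Recall the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{Mat}): for every recursively enumerable $S\subset\N$ there is a polynomial $P\in\Z[a,x_1,\ldots,x_n]$ such that $a\in S$ if and only if $P(a,x)=0$ has a solution in $\N^n$. By the four squares theorem, the same holds with $\Z^n$ in place of $\N^n$. In particular, solvability of Diophantine equations is undecidable.

\begin{Cor}\label{Cor:rational}
Let all $\alpha_i(z)=z-1$. There is no algorithm which decides, given $Q$, whether the integral in Theorem \ref{Theo:marked} is rational.
\end{Cor}

\begin{proof}
Given $P\in\Z[x_1,\ldots,x_n]$, put
\[Q=P^2+(x_1+\cdots+x_{n+2}-x_{n+2}^2)^2.\]
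Then $\Sigma_2(Q)=\sum_{j\geq0}b_j2^{-j^2}$, where $b_j\leq(j^2+1)^n$ is the number of zeros $k\in\N^n$ of $P$ with $|k|\leq j^2-j$. If $P$ has no zero in $\N^n$, the sum vanishes.

Otherwise $b_j>0$ for all large $j$. If the sum were rational with denominator $s$, then $s\,2^{l^2}\sum_{j>l}b_j2^{-j^2}$ would be a positive integer for every $l$. But this expression tends to zero. So the integral is rational if and only if $P$ has no zero in $\N^n$.
\end{proof}

For two maps $f,\tilde f$ of degree $d$ over $\C(t)$, regard the coordinate $z$ on the $(t,z)$-plane as a marked point for both. The integral $\langle f,\tilde f\rangle$ of the product of the two currents is the function field version of the Arakelov--Zhang pairing of \cite{PST}.

\begin{Cor}\label{Cor:AZ}
The maps
\[f(z)=z-1+\frac{t^2}{z},\qquad\tilde f(z)=\frac{z+t-1}{2}+\frac{t^2}{z-t}\]
have the transcendental pairing $\langle f,\tilde f\rangle=1-\frac12\sum_{j\geq0}2^{-2^j-j}$.
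\end{Cor}

\begin{proof}
Take $\alpha_1(z)=z-1$, $\alpha_2(z)=(z-1)/2$ and $Q=x_1-x_2$. Conjugation by $z\mapsto z+t$ turns $(f_{2,t},x_2)$ into $(\tilde f,x_1)$. Since $\alpha_2^{-j}(0)=2^j-1$, the sum in Theorem \ref{Theo:marked} runs over the pairs $(2^j-1,j)$. This gives the formula.

By Ridout's theorem (\cite{Rid}), a real algebraic number $\xi$ has only finitely many approximations $0<|\xi-b/2^n|<2^{-3n/2}$ with $b\in\Z$ and $n\in\N$. The partial sums of our series provide infinitely many.
\end{proof}

\section{A degeneration with free critical orbits}\label{Sect:Degeneration}

From now on we fix $d\geq3$ and $1\leq r\leq 2d-4$. We construct maps close to $z-1$ which have $2d-4$ critical points near $0$. Their critical values lie close to a pole at $-1$, and this pole spreads them over the whole sphere.

\subsection{Construction}
Define constants $y_j=-2-j$ for $r<j\leq2d-4$. Let $U\subset\C^r$ be the affine open set of those $(y_1,\ldots,y_r)$ for which $y_1,\ldots,y_{2d-4}$ are distinct and different from $-2$. Consider the rational functions of degree $d-1$ of the form
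\[\phi(u)=u+\frac{A(u)}{B(u)},\qquad B\text{ monic},\quad\deg A<\deg B=d-2,\]
which have simple, ordered critical points with critical values $1/(y_j+2)$ for some $y\in U$.

Such a function is the same as a connected, simply branched cover of $\PP^1$ with these branch points, together with a point over $\infty$. Indeed, the cover has genus zero, and it has a unique coordinate $u$ with a pole at the chosen point such that $\phi-u$ vanishes there. By the classical theory of Hurwitz spaces (see \cite{Ful}), these functions therefore form a nonempty finite \'etale cover of $U$. Let $Y$ be one of its connected components and let $h$ be the degree of $Y\to U$. Then $Y$ is smooth, affine and defined over $\Qb$. We put $R=\mathcal{O}(Y)[t]$.

For $(t,\phi)\in\A^1\times Y$ with $t\neq0$ we define
\begin{equation}\label{eqn:family}
f(z)=-1+t\,\phi(z/t)-\frac{tz}{z+1}.
\end{equation}
The polynomials $A_t(z)=t^{d-3}A(z/t)$ and $B_t(z)=t^{d-2}B(z/t)$ lie in $R[z]$, and
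\[f(z)=z-1+t^2\frac{A_t(z)}{B_t(z)}-\frac{tz}{z+1}.\]
So $f=N/D$, where $D=(z+1)B_t$ and $N$ are monic elements of $R[z]$ of degrees $d-1$ and $d$. They satisfy
\begin{equation}\label{eqn:reduction}
N\equiv(z-1)H,\qquad D\equiv H\pmod t,\qquad\text{where }H=z^{d-2}(z+1).
\end{equation}

Let $\Lambda\subset\A^1\times Y$ be the open set where $N$ and $D$ are coprime, all critical points $c$ of $f$ are simple, and all $f^{\circ2}(c)$ are finite. Since $N(-1)=tB_t(-1)$ and $D(-1)=0$, neither $t$ nor $B_t(-1)$ vanishes on $\Lambda$. We will see in Lemma \ref{Lem:local} that $\Lambda$ is nonempty.

\begin{Exa}
For $d=3$ and $r=2$ we have $h=1$ and
\[f(z)=z-1+\frac{\alpha^2t^2}{z-\beta t}-\frac{tz}{z+1},\qquad \beta+2\alpha=\frac1{y_1+2},\quad\beta-2\alpha=\frac1{y_2+2}.\]
\end{Exa}

\begin{Lem}\label{Lem:finite}
The map $\Lambda\to M_d$ has finite fibres.
\end{Lem}

\begin{proof}
The point $\infty$ is fixed by $f$ and $-1$ is a preimage of it. A given self-map has only finitely many such pairs of points. So it suffices to consider coordinate changes $z+1\mapsto s(z+1)$.

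The function $z-f(z)$ has the value $1+t$ at $\infty$, and $f$ has residue $t$ at $-1$. The coordinate change multiplies these numbers by $s$ and $s^2$. If the new map again belongs to our family, then $s(1+t)=1+s^2t$, which leaves at most two values of $s$. Finally, $f$ determines $t$ and the function $\phi$.
\end{proof}

\subsection{The critical orbits}

\begin{Lem}\label{Lem:local}
Near each point of $\{0\}\times Y$ there are holomorphic functions $u_j,\zeta_j$ on $\A^1\times Y$, for $1\leq j\leq2d-4$, with the following properties.
\begin{itemize}
\item For $t\neq0$, the points $tu_j$ are distinct critical points of $f$, and $f^{\circ2}(tu_j)=\zeta_j$.
\item The function $\zeta_j-y_j$ is divisible by $t$.
\item The two remaining critical points $c$ satisfy $f^{\circ2}(c)\to-3$ as $t\to0$, locally uniformly in $\phi$.
\end{itemize}
All nearby points with $t\neq0$ lie in $\Lambda$, and $(t,\zeta_1,\ldots,\zeta_r)$ are local coordinates.
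\end{Lem}

\begin{proof}
For small $t\neq0$ the poles $-1,\infty$ and the zeros of $B_t$ are $d$ distinct poles, so $f$ has degree $d$. From (\ref{eqn:family}) we get
\begin{align*}
f(tu)&=-1+t\Big(\phi(u)-\frac{tu}{1+tu}\Big),\\
f(-1+t\eta)&=-2+\frac1\eta+t(\eta-1)+t^2\frac{A_t}{B_t}(-1+t\eta).
\end{align*}
By the implicit function theorem, the critical points of $\phi$ continue to critical points $u_j$ of the function in the large brackets. Its critical values $\eta_j$ are holomorphic and equal to $1/(y_j+2)$ at $t=0$. Since $B_0(-1)\neq0$, the second formula shows that $\zeta_j=f(-1+t\eta_j)$ is holomorphic and equal to $y_j$ at $t=0$.

Next, $f'(-1+\sqrt t\,\eta)$ tends to $1-\eta^{-2}$ as $t\to0$. This gives two more critical points, with $\eta$ close to $\pm1$. Their images tend to $-2$, so their second images tend to $-3$. We have now found $2d-2$ distinct critical points, so they are all simple. The statement on coordinates holds because $Y\to U$ is \'etale.
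\end{proof}

\subsection{Curves approaching the divisor \texorpdfstring{$t=0$}{t=0}}
Let $C\to\Lambda$ be a morphism from a smooth curve and let $p\in\overline C$. The condition $v_p(t)>0$ alone says little, because $\phi$ may degenerate at $p$ as well. The next lemma provides a stronger condition of the same type which does suffice.

\begin{Lem}\label{Lem:b}
There is a finite-dimensional subspace $\bb\subset tR$ defined over $\Qb$, containing $t$ and the products of $t$ with a set of generators of the algebra $R$, which has the following property.

Assume $v_p(\bb)>0$. Let $m\geq2$ and let $c_1,\ldots,c_r:C\to\PP^1$ be critical points of $f$ such that the $f^{\circ m}(c_i)=w_i$ are distinct constants in $\C\setminus\Z$. Put $z_i=f^{\circ2}(c_i)$. Then
\begin{itemize}
\item each $\bar z_i$ is either an integer $\geq-1$ or equal to $w_i+m-2$,
\item $(\bar y_1,\ldots,\bar y_r)$ is a permutation of $(\bar z_1,\ldots,\bar z_r)$.
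\end{itemize}
\end{Lem}

\begin{proof}
Consider the monic polynomials
\[\Pi(z)=\prod_{c\text{ critical}}\big(z-f^{\circ2}(c)\big),\qquad\Pi_0(z)=(z+3)^2\prod_{j=1}^{2d-4}(z-y_j).\]
Each coefficient of $\Pi-\Pi_0$ is a regular function on $\Lambda$. By Lemma \ref{Lem:local} it extends to a regular function near $\{0\}\times Y$ which vanishes there. So its ideal of denominators in $R$ is comaximal with $tR$, and the coefficient can be written as $b/(1+b')$ with $b,b'\in tR$. Let $\bb$ be spanned by these elements $b,b'$, by the coefficients of $N-(z-1)H$ and $D-H$, and by the elements required in the statement.

Assume $v_p(\bb)>0$. Then $N$ and $D$ specialize at $p$ to $(z-1)H$ and $H$. Hence $\overline{f(z)}=\bar z-1$ whenever $\bar z\in\PP^1\setminus\{0,-1\}$. If $\bar z_i$ is not an integer $\geq-1$, we can apply this $m-2$ times and obtain $w_i=\bar z_i-(m-2)$. This proves the first point.

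After passing to a finite cover of $C$, we may assume that $\Pi$ splits into linear factors. If we rescale a split polynomial so that the minimal order of its coefficients is zero, the roots of its specialization are the finite values at $p$ of its roots. Now $\Pi$ and $\Pi_0$ are monic, and all coefficients of $\Pi-\Pi_0$ vanish at $p$. So we can rescale both by the same factor, and their specializations agree.

The $c_i$ are distinct because the $w_i$ are. Therefore $\bar z_1,\ldots,\bar z_r$ occur, with multiplicity, among
\[\bar y_1,\ldots,\bar y_r,\ y_{r+1},\ldots,y_{2d-4},\ -3,\ -3.\]
All entries after the first $r$ are integers $\leq-3$. By the first point, none of them is a $\bar z_i$. This proves the second point.
\end{proof}

\begin{Lem}\label{Lem:close}
Assume that $C\to\A^1\times Y$ extends to $p$ and sends it into $\{0\}\times Y$. Let $z$ be a rational function on $C$ with $\bar z=k\in\N$. If some iterate of $z$ under $f$ is a constant in $\C\setminus\Z$, then $z=k+O(t)$.
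\end{Lem}

\begin{proof}
The coefficients of $A$ and $B$ are regular at $p$, so $\phi(u)-u$ vanishes at $p$ whenever $u$ has a pole there. Hence every function $x$ with $0\leq v_p(x)<v_p(t)$ satisfies
\[f(x)=x-1-\frac{tx}{x+1}+O(t).\]
Suppose $z=k+\eta$ with $0<v_p(\eta)<v_p(t)$. For $k\geq0$ the formula gives $f(z)=k-1+\eta+O(t)$. After $k+1$ steps we reach $-1+\eta+O(t)$. Since $t/\eta$ vanishes at $p$, the next iterate has the value $-2$, and the later ones have the values $-3,-4,\ldots$. So all iterates of $z$ have integer values at $p$, a contradiction.
\end{proof}

\section{Volumes of subvarieties of \texorpdfstring{$M_d$}{Md}}\label{Sect:Volumes}

\subsection{The subvarieties \texorpdfstring{$X_Q$}{XQ}}
Fix $e\geq0$ and let $\pp\subset R$ be the space of polynomials in $y_1,\ldots,y_r$ of degree at most $e$. Let $\pp\bb$ be the span of all products of elements of $\pp$ and $\bb$. Choose a basis $g_1,\ldots,g_s$ of $\pp\bb$ defined over $\Qb$, and choose complex numbers
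\[\gamma_1,\ldots,\gamma_s,\ w_1,\ldots,w_r\]
which are algebraically independent over $\Qb$. Put $g=\sum\gamma_jg_j$.

\begin{Def}\label{Def:XQ}
For $Q\in\pp$ with rational coefficients, let $\tilde X_Q\subset\Lambda$ be the hypersurface $Q+g=0$. We denote by $X_Q$ the closure of its image in $M_d$.
\end{Def}

Thus $\tilde X_Q$ is a generic member of the linear system
\[W_Q=\C Q+\pp\bb.\]
This system contains the unit $t$ and its products with generators of $R$. So it has no base points on $\Lambda$ and embeds $\Lambda$ as a locally closed subvariety of a projective space.

\begin{Lem}\label{Lem:birational}
The variety $\tilde X_Q$ is smooth and irreducible of dimension $r$, and it maps birationally to $X_Q$.
\end{Lem}

\begin{proof}
The first statement is Bertini's theorem. By Lemma \ref{Lem:finite}, the pairs of distinct points of $\Lambda$ with the same image in $M_d$ form a set of dimension at most $r+1$. Each such pair imposes two independent conditions on $W_Q$. So the pairs lying on a generic member form a set of dimension at most $r-1$, and $\tilde X_Q\to X_Q$ is generically injective.
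\end{proof}

\subsection{Computation of the volume}

\begin{Theo}\label{Theo:main}
Let $V=\vol(X_1)$ be the volume belonging to the constant polynomial $1$. For every separated $Q$ of degree at most $e$,
\[\vol(X_Q)=V-r!\,h\left(\frac{d-1}{d^2}\right)^{2r}\Sigma_d(Q).\]
\end{Theo}

\begin{proof}
\emph{Step 1: Reduction to a curve.} Let $Z\to\Lambda$ be the cover parametrizing $r$-tuples of critical points. For $m\geq2$ put
\[C_m=\{f^{\circ m}(c_i)=w_i\text{ for }i=1,\ldots,r\}\subset Z.\]
By generic smoothness, this scheme is a smooth curve. It does not depend on $Q$.

The point $w$ is generic over the field $\Qb(\gamma)$, over which $\tilde X_Q$ is defined. By (\ref{eqn:crit}) and Lemma \ref{Lem:birational}, the volume of $X_Q$ is therefore the limit of $d^{-rm}$ times the number of zeros of $Q+g$ on $C_m$. In the same way, $\gamma$ is generic over the field $\Qb(w)$, over which $C_m$ is defined. So Lemma \ref{Lem:zeros} shows that this number of zeros is $-\sum_pv_p(W_Q)$. Applying this to $Q$ and to $1$, we get
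\begin{equation}\label{eqn:difference}
V-\vol(X_Q)=\lim_{m\to\infty}d^{-rm}\sum_{p\in\overline C_m}\delta_p,\qquad\delta_p=v_p(W_Q)-v_p(W_1).
\end{equation}

\emph{Step 2: The points which contribute.} We call $p\in\overline C_m$ \emph{special} if the map $C_m\to\A^1\times Y$ extends to $p$ and sends it to a point $(0,\phi)$, where $\phi$ lies over an integer zero of $Q$. We claim that $\delta_p=0$ unless $p$ is special. Note that
\[v_p(W_Q)=\min\{v_p(Q),\ v_p(\pp)+v_p(\bb)\}.\]
If $v_p(\bb)\leq0$, the minimum is attained by the second term, because $Q\in\pp$. The same holds for $1\in\pp$. So $\delta_p=0$, whatever the dynamics at $p$ may be.

If $v_p(\bb)>0$, we apply Lemma \ref{Lem:b}. All $\bar y_j$ are finite, so $v_p(\pp)=0$ and
\begin{equation}\label{eqn:delta}
\delta_p=\min\{v_p(Q),v_p(\bb)\}.
\end{equation}
This is zero unless $Q(\bar y)=0$, which we now assume. The coordinates of $\bar y$ which are not integers have the form $w_i+m-2$, with distinct indices $i$. They are algebraically independent over $\Q$, so replacing each of them by $-1$ gives another zero of $Q$. Since $Q$ is separated, there can be no such coordinates.

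Hence $\bar y$ is an integer zero of $Q$. Its coordinates are distinct and nonnegative, so it lies in $U$. As $Y\to U$ is finite, the map to $Y$ extends to $p$. Also $v_p(t)\geq v_p(\bb)>0$. So $p$ is special.

\emph{Step 3: The contribution of a special point.} Let $p$ be special, lying over the zero $k$ of $Q$. Since $t\in\bb\subset tR$, we have $v_p(\bb)=v_p(t)>0$. In particular (\ref{eqn:delta}) applies.

By Lemma \ref{Lem:local}, the second iterates of all critical points other than $tu_1,\ldots,tu_r$ have integer values $\leq-3$ at $p$. By Lemma \ref{Lem:b}, none of these critical points is a $c_i$. So near $p$ we have $c_i=tu_{\sigma(i)}$ for a permutation $\sigma$ of $\{1,\ldots,r\}$.

Lemma \ref{Lem:close} now gives $\zeta_j=k_j+O(t)$ for $j\leq r$. Hence $y_j=k_j+O(t)$ and $Q(y)=O(t)$. We conclude that
\[\delta_p=v_p(t).\]

\emph{Step 4: Counting the special points.} Fix a zero $k$, one of the $h$ points $\phi\in Y$ over it, and one of the $r!$ permutations $\sigma$. Put $n=m-2$ and write $f^{\circ n}=N_n/D_n$, where $N_n,D_n\in R[z]$ are obtained by iterating the homogeneous lift of $N/D$. Near $(0,\phi)$ we use the coordinates $(t,\zeta_1,\ldots,\zeta_r)$. The part of $C_m$ belonging to $\sigma$ is given there by $t\neq0$ and
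\[N_n(\zeta_{\sigma(i)})-w_iD_n(\zeta_{\sigma(i)})=0\qquad(i=1,\ldots,r).\]
By (\ref{eqn:iterate}) and (\ref{eqn:reduction}),
\[\big(N_n(z)-w_iD_n(z)\big)\big|_{t=0}=(z-n-w_i)\prod_{l=0}^{n-1}H(z-l)^{d^{n-1-l}}.\]
Let $\mu_m(j)$ be the order of vanishing of this polynomial at $j\in\N$. Only the factors with $l=j$ and $l=j+1$ can vanish there. So
\[\mu_m(j)\leq(d-2)d^{n-1-j}+d^{n-2-j}=(d-1)^2d^{m-4-j},\]
with equality as soon as $m\geq j+4$.

By Lemma \ref{Lem:branches}, the numbers $v_p(t)$ for the special points belonging to $(\phi,\sigma)$ add up to $\mu_m(k_1)\cdots\mu_m(k_r)$. Therefore
\[\sum_p\delta_p=r!\,h\sum_{k\in\N^r,\ Q(k)=0}\mu_m(k_1)\cdots\mu_m(k_r).\]
We insert this into (\ref{eqn:difference}). The theorem follows by dominated convergence.
\end{proof}

\subsection{Transcendence}

\begin{Cor}\label{Cor:transc}
Let $d\geq3$ and $2\leq r\leq2d-4$. Then infinitely many transcendental numbers occur as volumes of irreducible $r$-dimensional subvarieties of $M_d$.
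\end{Cor}

\begin{proof}
Take $e=4$. For $a\in\N$ put
\[Q_a=\big((y_1-y_2+1)^2-2(y_1+y_2-2a-1)\big)^2+\sum_{j=3}^r(y_j-y_1-y_2-j)^2.\]
At an integer zero, $y_1-y_2+1$ is an even number $2n$. It follows that the integer zeros are exactly the points
\[y_1=n^2+n+a,\qquad y_2=n^2-n+a+1,\qquad y_j=y_1+y_2+j\quad(j\geq3)\]
with $n\in\Z$. Their coordinates are nonnegative. They are distinct because $y_1-y_2$ is odd and $y_1,y_2<y_3<\cdots<y_r$. So $Q_a$ is separated.

The sum of the coordinates is $(r-1)(2n^2+2a+1)+\sum_{j=3}^rj$. By Theorem \ref{Theo:main} there is a rational number $\kappa'>0$, independent of $a$, with
\[\vol(X_{Q_a})=V-\kappa'q^a\,\theta(q),\qquad q=d^{-2(r-1)}.\]
By (\ref{eqn:theta}), the difference of any two of these volumes is transcendental. So at most one of them is algebraic.
\end{proof}

\subsection{Undecidability}

\begin{Cor}\label{Cor:undec}
Let $S\subset\N$ be recursively enumerable. There are $r,e$ and separated polynomials $Q_a$ of degree at most $e$, depending polynomially on $a\in\N$, such that for every $d$ with $2d-4\geq r$,
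\[\vol(X_{Q_a})<\vol(X_1)\ \text{ if }a\in S,\qquad\vol(X_{Q_a})=\vol(X_1)\ \text{ if }a\notin S.\]
Consequently, for every sufficiently large $d$ there is a finitely generated field $K\subset\C$ such that no algorithm decides whether two subvarieties of $M_d$ defined over $K$ have the same volume.
\end{Cor}

\begin{proof}
Choose $P\in\Z[a,x_1,\ldots,x_n]$ such that $a\in S$ if and only if $P(a,x)$ has a zero in $\Z^n$. Put $r=n+1$, substitute $x_i=y_i-(i+1)y_r$, and let
\[Q_a=P(a,x)^2+\Big(y_r-1-2\sum_{i=1}^nx_i^2\Big)^2.\]
The integer zeros of $Q_a$ correspond bijectively to those of $P(a,x)$. At such a zero we have $y_r>2|x_i|$ for all $i$, and hence $0<y_r<y_1<\cdots<y_n$. So $Q_a$ is separated, and $\Sigma_d(Q_a)>0$ exactly for $a\in S$. The first statement follows from Theorem \ref{Theo:main}.

For the second, take $S$ to be nonrecursive. The variety $\Lambda$, its map to $M_d$ and the function $g$ do not depend on $a$. Let $K$ be a finitely generated field over which they are defined. Equations of $X_{Q_a}$ over $K$ can then be computed from $a$ by elimination. So an algorithm comparing volumes would decide membership in $S$.
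\end{proof}

\appendix

\section{Notations}\label{App:notations}
\noindent\begin{tabular}{@{}p{0.16\linewidth}p{0.8\linewidth}@{}}
$T_a$, $\Tb$ & the current of a marked point and the bifurcation current\\
$\vol(X)$ & the integral of $\Tb^{\dim X}$ over $X\subset M_d$\\
$\Sigma_d(Q)$ & the sum of $d^{-|k|}$ over the zeros $k\in\N^r$ of $Q$\\
$Y\to U$ & the \'etale cover of degree $h$ parametrizing the functions $\phi$\\
$\Lambda$ & the parameter space of the maps (\ref{eqn:family}), open in $\A^1\times Y$\\
$\bb$ & the space of functions from Lemma \ref{Lem:b}\\
$\pp$ & the polynomials in $y_1,\ldots,y_r$ of degree at most $e$\\
$X_Q$ & the subvariety of $M_d$ from Definition \ref{Def:XQ}
\end{tabular}

\section{Generalities}\label{App:generalities}

\begin{Lem}\label{Lem:zeros}
Let $C$ be a smooth curve and let $W$ be a finite-dimensional space of regular functions on $C$ containing a unit. Then a general element of $W$ has exactly $-\sum_{p\in\overline C}v_p(W)$ distinct zeros on $C$.
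\end{Lem}

\begin{proof}
We have $v_p(W)=0$ for $p\in C$. A general element has order $v_p(W)$ at the finitely many points $p\notin C$, and its zeros on $C$ are simple by Bertini's theorem. Its divisor on $\overline C$ has degree zero.
\end{proof}

\begin{Lem}\label{Lem:branches}
Let $E_1,\ldots,E_r$ be holomorphic functions of $(t,z_1,\ldots,z_r)$ near a point $o$ with $t=0$. Assume that $E_i|_{t=0}$ depends only on $z_i$ and vanishes to finite order $\mu_i\geq0$ at $o$. Assume also that the equations $E_i=0$ define a reduced curve where $t\neq0$. Then the orders of $t$ on the branches of this curve through $o$ add up to $\mu_1\cdots\mu_r$.
\end{Lem}

\begin{proof}
We may assume all $\mu_i>0$. The map $(t,E_1,\ldots,E_r)$ is finite at $o$, of local degree $\mu_1\cdots\mu_r$. So $t$ is nonconstant on each branch, and for small $t_0\neq0$ the curve meets $t=t_0$ in $\mu_1\cdots\mu_r$ points near $o$, counted with multiplicity. As the curve is reduced, these intersections are transversal. A branch on which $t$ has order $l$ contains $l$ of them.
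\end{proof}

The cut-off argument in the last proof follows \cite{GV}.

\begin{proof}[Proof of Proposition \ref{Pro:limit}]
Neither side changes if we pass to a dense open subset. So we may assume that $X$ is closed in an affine space, that each $f_i$ has a homogeneous lift $F_i$ with regular coefficients and invertible resultant, and that each $a_i$ lifts to a morphism $X\to\C^2\setminus\{0\}$. Put
\[\rho=1+\tfrac12\log(1+\|x\|^2),\qquad\omega_{i,m}=d^{-m}(a_i^{(m)})^*\omega.\]
Below, $K$ denotes various constants depending only on these data.

The function $G_i=\log\|F_i(Z)\|-d\log\|Z\|$ on $X\times\PP^1$ satisfies $|G_i|\leq K\rho$, because the coefficients of $F_i$ and the inverse of its resultant grow polynomially. We have
\begin{equation}\label{eqn:step}
\omega_{i,m+1}-\omega_{i,m}=d^{-m-1}dd^c\big(G_i(x,a_i^{(m)}(x))\big).
\end{equation}

Consider a product $\Omega=\bigwedge_{j\neq i}\omega_{j,m_j}$. It equals $d^{-\sum m_j}$ times the average over $w\in(\PP^1)^{r-1}$ of the currents of integration on the curves $\Gamma_w=\{a_j^{(m_j)}=w_j\text{ for }j\neq i\}$. These are cut out in $X$ by polynomials of degrees at most $Kd^{m_j}$. By B\'ezout's inequality, $\deg\Gamma_w\leq Kd^{\sum m_j}$ for general $w$.

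Fix a smooth convex function $\psi$ on $\mathbb{R}$ with $\psi(s)=0$ for $s\leq0$ and $\psi'(s)=1$ for $s\geq1$. For $\tau\geq1$ and $l=1,2$, the function $\psi_l=\psi(\rho/\tau-l)$ is plurisubharmonic and equals $\rho/\tau$ plus a constant near infinity. So $\int_{\Gamma_w}dd^c\psi_l=\deg\Gamma_w/\tau$, and hence
\[\int_Xdd^c\psi_l\wedge\Omega\leq K/\tau.\]
The function $\chi_\tau=1-\psi_1+\psi_2$ takes values in $[0,1]$, is supported in the compact set $\{\rho\leq3\tau\}$, and increases to $1$ as $\tau\to\infty$. Using (\ref{eqn:step}) and integrating by parts, we obtain
\[\Big|\int_X\chi_\tau\,(\omega_{i,m+1}-\omega_{i,m})\wedge\Omega\Big|\leq Kd^{-m}\tau\int_Xdd^c(\psi_1+\psi_2)\wedge\Omega\leq Kd^{-m}.\]
Raising the indices one at a time gives, for all $m'\geq m$,
\[\Big|\int_X\chi_\tau\bigwedge_i\omega_{i,m'}-\int_X\chi_\tau\bigwedge_i\omega_{i,m}\Big|\leq Kd^{-m}.\]
We let first $m'$ and then $\tau$ tend to infinity. Since $\int_X\bigwedge_i\omega_{i,m}=d^{-rm}I_m$, the result is
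\[\Big|\int_XT_1\wedge\cdots\wedge T_r-d^{-rm}I_m\Big|\leq Kd^{-m}.\qedhere\]
\end{proof}

\begin{thebibliography}{DNNS96}

\bibitem[BB07]{BB} G. Bassanelli and F. Berteloot. Bifurcation currents in holomorphic dynamics on $\mathbb{P}^k$. \emph{J. Reine Angew. Math.} 608 (2007), 201--235.

\bibitem[BT82]{BT} E. Bedford and B. A. Taylor. A new capacity for plurisubharmonic functions. \emph{Acta Math.} 149 (1982), 1--40.

\bibitem[BDJ20]{BDJ} J. Bell, J. Diller and M. Jonsson. A transcendental dynamical degree. \emph{Acta Math.} 225 (2020), 193--225.

\bibitem[Ber97]{Ber} D. Bertrand. Theta functions and transcendence. \emph{Ramanujan J.} 1 (1997), 339--350.

\bibitem[CT09]{CT} A. Chambert-Loir and A. Thuillier. Mesures de Mahler et \'equidistribution logarithmique. \emph{Ann. Inst. Fourier} 59 (2009), 977--1014.

\bibitem[DeM03]{DeM03} L. DeMarco. Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity. \emph{Math. Ann.} 326 (2003), 43--73.

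\bibitem[DeM05]{DeM05} L. DeMarco. Iteration at the boundary of the space of rational maps. \emph{Duke Math. J.} 130 (2005), 169--197.

\bibitem[DeM16]{DeM16} L. DeMarco. Bifurcations, intersections, and heights. \emph{Algebra Number Theory} 10 (2016), 1031--1056.

\bibitem[DG19]{DG} L. DeMarco and D. Ghioca. Rationality of dynamical canonical height. \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2507--2540.

\bibitem[DNNS96]{DNNS} D. Duverney, Ke. Nishioka, Ku. Nishioka and I. Shiokawa. Transcendence of Jacobi's theta series. \emph{Proc. Japan Acad. Ser. A} 72 (1996), 202--203.

\bibitem[Fav20]{Fav} C. Favre. Degeneration of endomorphisms of the complex projective space in the hybrid space. \emph{J. Inst. Math. Jussieu} 19 (2020), 1141--1183.

\bibitem[Ful69]{Ful} W. Fulton. Hurwitz schemes and irreducibility of moduli of algebraic curves. \emph{Ann. of Math.} 90 (1969), 542--575.

\bibitem[GOV19]{GOV} T. Gauthier, Y. Okuyama and G. Vigny. Hyperbolic components of rational maps: quantitative equidistribution and counting. \emph{Comment. Math. Helv.} 94 (2019), 347--398.

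\bibitem[GV19]{GV} T. Gauthier and G. Vigny. The geometric dynamical Northcott and Bogomolov properties. arXiv:1912.07907.

\bibitem[Kiw15]{Kiw} J. Kiwi. Rescaling limits of complex rational maps. \emph{Duke Math. J.} 164 (2015), 1437--1470.

\bibitem[KN23]{KN} J. Kiwi and H. Nie. Indeterminacy loci of iterate maps in moduli space. \emph{Indiana Univ. Math. J.} 72 (2023).

\bibitem[KR13]{KR} J. Kiwi and M. Rees. Counting hyperbolic components. \emph{J. Lond. Math. Soc.} 88 (2013), 669--698.

\bibitem[LL26]{LL} Z. Li and Y. Luo. Transcendence of Lyapunov exponent for holomorphic families of rational maps. arXiv:2612.19238.

\bibitem[Mat93]{Mat} Yu. V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[Nes96]{Nes} Yu. V. Nesterenko. Modular functions and transcendence questions. \emph{Sb. Math.} 187 (1996), 1319--1348.

\bibitem[PST12]{PST} C. Petsche, L. Szpiro and T. J. Tucker. A dynamical pairing between two rational maps. \emph{Trans. Amer. Math. Soc.} 364 (2012), 1687--1710.

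\bibitem[PST05]{PiST} J. Pi\~neiro, L. Szpiro and T. J. Tucker. Mahler measure for dynamical systems on $\mathbb{P}^1$ and intersection theory on a singular arithmetic surface. In \emph{Geometric Methods in Algebra and Number Theory}, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem[Rid57]{Rid} D. Ridout. Rational approximations to algebraic numbers. \emph{Mathematika} 4 (1957), 125--131.

\bibitem[Sch17]{Sch} J. Schmitt. A compactification of the moduli space of self-maps of $\mathbb{CP}^1$ via stable maps. \emph{Conform. Geom. Dyn.} 21 (2017), 273--318.

\bibitem[Sil98]{Sil} J. H. Silverman. The space of rational maps on $\mathbb{P}^1$. \emph{Duke Math. J.} 94 (1998), 41--77.

\bibitem[YZ21]{YZ} X. Yuan and S.-W. Zhang. Adelic line bundles on quasi-projective varieties. arXiv:2105.13587.

\end{thebibliography}

\end{document}
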